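\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,tikz}

\def\T{\mathcal{T}}
\def\U{\mathcal{U}}
\def\C{\mathcal{C}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{A Simpler Analysis of a Kinetic Triangulation in the Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kaplan, Rubin and Sharir defined a randomized triangulation of $n$ moving points in the plane that undergoes $O(n^2\beta_{s+2}(n)\log^2n)$ discrete changes in expectation. They maintained it with a local kinetic data structure of linear size, which handles an expected $O(n^2\beta_{s+2}(n)\log n)$ events, each in $O(\log^2n)$ expected time. Here $s$ bounds the number of collinearities of a triple of points, $\beta_{s+2}(n)=\lambda_{s+2}(n)/n$, and $\lambda_{s+2}(n)$ is the length of the longest Davenport--Schinzel sequence of order $s+2$ on $n$ symbols. We give a simpler, self-contained proof of these results, for the same triangulation. We count the events in windows of the $x$-order that do not depend on the random choices, and we bound the cost of an event by viewing the triangulation as a run of quicksort on a partial order of width two.
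\end{abstract}

\section{Introduction}

Let $P(t)$ be a set of $n$ points that move in the plane along piecewise algebraic trajectories of constant description complexity. Then every pair of points exchanges its $x$-order (a \emph{swap}) $O(1)$ times, and every triple changes its orientation (a \emph{collinearity}) at most $s$ times, for some constant $s$. We make the usual general position assumption: swaps and collinearities occur one at a time, and there are no other degeneracies. We want a rule that assigns to each position of the points a triangulation of their convex hull, with vertex set $P$, so that the triangulation changes rarely and is easy to update.

The convex hull alone can change $\Omega(n^2)$ times \cite{SA}, so the target is a nearly quadratic bound. For the Delaunay triangulation, Rubin \cite{Rubin} proved a bound of $O(n^{2+\varepsilon})$ for points moving along lines at unit speed. For general motions, Agarwal, Wang and Yu \cite{AWY} obtained $n^22^{O(\sqrt{\log n\log\log n})}$ changes with a hierarchy of random samples. Kaplan, Rubin and Sharir \cite{KRS} reduced this to $O(n^2\beta_{s+2}(n)\log^2n)$. Their triangulation $\T(P)$ refines the randomized hierarchy of convex hulls of Alexandron, Kaplan and Sharir \cite{AKS}, which in turn goes back to Overmars and van Leeuwen \cite{OvL}. We know of no other proof of the result of \cite{KRS}.

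\medskip
\noindent{\bf Kinetic data structures.}
In the framework of Basch, Guibas and Hershberger \cite{BGH}, one keeps a collection of \emph{certificates}, each a condition on $O(1)$ points, which together guarantee that the current output is correct. Their failure times, each computable in constant time, are held in a priority queue, and the structure is repaired at every failure. It should use little space (\emph{compactness}), see few failures (\emph{efficiency}), repair each one quickly (\emph{responsiveness}), and involve each point in few certificates (\emph{locality}). As in \cite{KRS}, the motion is independent of the random choices, and all bounds except the one on space hold in expectation.

\medskip
\noindent{\bf Our result.}
We reprove the main theorem of \cite{KRS}, together with its bounds on the number of changes and on locality; see Theorems \ref{Thm:Changes} and \ref{Thm:Main}. The proof is simpler in three respects.

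First, \cite{KRS} counts events over the lifetime of each pseudo-triangle, treats these lifetimes as configurations defined by five points, and bounds a second moment through the number of configurations of level at most $k$. We do not follow pseudo-triangles through time. We look at the $k$ points that follow a given point in the $x$-order. For each $k$ these windows yield $O(n^2\beta_{s+2}(n))$ candidate events, regardless of the random choices, and each candidate counts with probability at most $1/k$.

Second, \cite{KRS} bounds the cost of an event by a geometric case analysis, done separately for two kinds of events. We show in Section \ref{Sec:Static} that a pseudo-triangle is triangulated by sorting a partial order. One short argument about quicksort then covers all collinearities.

Third, our data structure repairs a collinearity inside at most two faces, and replaces $O(1)$ certificates. It does not split or concatenate hulls, and does not search the ancestors of a node.

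Several ideas come from \cite{KRS}: the triangulation itself, the use of envelopes of directions, confining a change to one recursive subproblem, rebuilding a subtree at a swap, and keeping only extreme visibility certificates. Certifying a pseudo-triangulation by the angles of its faces is also a known technique; see \cite{ABGHZ}. A ternary version of quicksort for partial orders appears in \cite{DKMRV}. Apart from textbook data structures, the only result that we use without proof is the following one \cite[Chapter 1]{SA}.
\begin{quote}
(DS) The upper envelope of $N$ continuous functions, each defined on an interval, any two of which agree at most $s$ times, has at most $\lambda_{s+2}(N)$ pieces.
\end{quote}

\section{The Static Scheme}\label{Sec:Static}

Give the points independent priorities, uniform in $[0,1]$. We say that $p$ \emph{beats} $q$ if it has the smaller priority, and the \emph{best} point of a set is the one that beats all the others. Let $\C(P)$ be the polygonal chain through $P$ in $x$-order. We triangulate the region between $\C(P)$ and the upper hull of $P$. The region below $\C(P)$ is handled symmetrically and separately, and we do not mention it again.

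\medskip
\noindent{\bf Slabs and funnels.}
Add two sentinels $\pm\infty$ at the ends of the $x$-order; they beat all points, but belong to no hull. The interval $[-\infty,\infty]$ of the $x$-order is a \emph{slab}. If a slab $\sigma=[a,c]$ has points strictly inside it, the best of them, $b$, is its \emph{apex}, and $[a,b]$ and $[b,c]$ are slabs too, the \emph{children} of $\sigma$. Thus the slabs form a treap \cite{SeA}, each point is the apex of exactly one slab, and the ends of a slab beat every point strictly inside it.

Let $\U(\sigma)$ be the upper hull of the points of $P$ in $\sigma$, ends included. The \emph{funnel} of $\sigma$ is the region between $\U(\sigma)$ and the hulls of its two children. By induction, the funnels tile the region to be triangulated. The funnel of $\sigma$ is empty if $b$ is a vertex of $\U(\sigma)$. Otherwise it is bounded from above by one edge of $\U(\sigma)$, the \emph{bridge}, and from below by two concave \emph{chains}, which lead from $b$ to the two ends of the bridge. The vertices other than $b$ and the ends of the bridge are called \emph{inner}. For an inner vertex $y$, let $y^-$ and $y^+$ be its neighbors on its chain, towards the apex and towards the bridge, respectively.

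Whenever we consider a single funnel, we apply a vertical shear that makes its bridge horizontal. Both chains then ascend strictly from $b$; see Figure \ref{Fig:Funnel}.

\begin{figure}[htb]
\begin{center}
\begin{tikzpicture}[scale=0.9]
\draw[thick] (-6,3)--(-3,2.5)--(-1,1.5)--(0,0)--(0.5,1)--(2.5,2.5)--(6,3)--cycle;
\draw[gray] (0.5,1)--(-1,1.5)--(2.5,2.5)--(-3,2.5);
\draw[gray] (2.5,2.5)--(-6,3);
\draw[dashed] (2.5,2.5)--(-1.778,1.889);
\foreach \x/\y in {-6/3,-3/2.5,-1/1.5,0/0,0.5/1,2.5/2.5,6/3} \fill (\x,\y) circle (2pt);
\node[below] at (0,0) {$b$};
\node[below left] at (-1,1.5) {$p_1$};
\node[below left] at (-3,2.5) {$p_2$};
\node[below right] at (0.5,1) {$q_1$};
\node[below right] at (2.5,2.5) {$q_2$};
\node[above] at (0,3) {\small bridge};
\end{tikzpicture}
\caption{\small\sf A funnel, clipped in the order $b,q_1,p_1,p_2,q_2$. The dashed line shows that $p_1\prec q_2$.}\label{Fig:Funnel}
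\end{center}
\end{figure}

\medskip
\noindent{\bf A partial order on a funnel.}
Fix a nonempty funnel, and let $V$ consist of its apex $b$ and its inner vertices. For $y,z\in V$, write $y\prec z$ if
\begin{itemize}
\item $y$ is lower than $z$ on a common chain ($b$ lies on both chains), or
\item $y$ and $z$ are inner vertices of different chains, and $y$ lies below the line $zz^+$.
\end{itemize}
Given a linear extension $\Lambda$ of $\prec$, we \emph{clip} the funnel, in the manner of Graham's scan \cite{Graham}. That is, we delete the vertices of $V$ from its lower boundary in the order $\Lambda$, and assign to each the triangle that it forms with its two current neighbors. The triangle of an inner vertex $y$ is $yy^+y^*$, where $y^*$ is the lowest vertex of the other chain that has not yet been deleted.

\begin{lemma}\label{Lem:Order}
(i) If $y\prec z$ are inner vertices of different chains, the relation persists when $y$ is replaced by a lower inner vertex of its chain, or $z$ by a higher one.\\
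(ii) The relation $\prec$ is a strict partial order.\\
(iii) Clipping in the order of any linear extension triangulates the funnel.
\end{lemma}

\begin{proof}
(i) Say $y$ is on the left chain. The line $zz^+$ has positive slope, so moving $y$ down and to the right keeps it below that line. By concavity, replacing $z$ by a higher vertex raises the line everywhere to the left of $b$.

(ii) The positive slope also shows that $y\prec z$ implies that $y$ is lower than $z$. Suppose $y\prec y'\prec z$. If $y$ and $z$ share a chain, then $y\prec z$ by their heights. Otherwise $y'$ shares a chain with one of them, and (i) applies.

(iii) The apex lies below the segment joining its neighbors. When an inner vertex $y$ is deleted, $y^*$ is either an end of the bridge or an inner vertex with $y^*\not\prec y$. In both cases $y^*$ is above the line $yy^+$, so $y$ is below the segment $y^+y^*$. Hence each deletion lifts an $x$-monotone chain across exactly the assigned triangle, and at the end the chain is the bridge.
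\end{proof}

\noindent{\bf Choosing the extension.}
To \emph{sort} a nonempty set $X\subseteq V$, take its best vertex $z$ as the \emph{pivot}, and put
$$X_2=\{y\in X\mid z\prec y\},\qquad X_1=X\setminus(X_2\cup\{z\}).$$
List $X_1$, sorted recursively, then $z$, and then $X_2$, sorted recursively. By transitivity the result is a linear extension of $\prec$ on $X$. From now on $\Lambda$ is the result of sorting $V$, and $\T(P)$ is obtained by clipping every funnel in this order.

The set $X$ of the call in which $z$ is the pivot is the \emph{block} $S(z)$. It is contiguous in $\Lambda$. The entries of $\Lambda$ adjacent to it are pivots of enclosing calls, and $b$ is both the first pivot and the first entry. Hence, for an inner vertex $z$:
\begin{itemize}
\item[(B1)] $S(z)$ is the longest stretch of $\Lambda$ around $z$ in which $z$ is the best vertex.
\item[(B2)] The entry $g$ just before $S(z)$ satisfies $g\prec y$ for all $y\in S(z)$.
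\end{itemize}

\noindent{\bf Remark:}
This is exactly the triangulation of \cite{KRS}. There the best non-corner vertex $z$ of the current funnel is joined to the highest vertex that it sees on the other chain, and both parts are treated recursively. The vertex seen is the point of tangency from $z$, that is, the lowest non-corner vertex $y$ of that chain with $z\prec y$, or the top of the chain if there is none. So, by induction, the non-corner vertices of the lower and upper parts are $X_1$ and $X_2$, and the chord drawn is $zz^*$.

\section{Counting the Discrete Changes in $\T(P)$}\label{Sec:Changes}

The triangulation is determined by the priorities, the $x$-order and the orientations of triples. An \emph{event} is a swap, or a collinearity that changes some hull $\U(\sigma)$ or the order $\prec$ in some funnel. We first describe what an event does, then bound its cost, and finally count the events. We measure change by the number of triangles created and destroyed.

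\medskip
\noindent{\bf Changes at a swap.}

\begin{lemma}\label{Lem:Swap}
Suppose that $p$ and $q$ swap, where $p$ beats $q$, and let $\sigma$ be the slab with apex $p$. Only the funnels of $\sigma$ and of its descendants can change, and the upper hull of $P$ can only gain or lose its first or last edge. The expected number of points in $\sigma$ is $O(\log n)$.
\end{lemma}

\begin{proof}
The ends of $\sigma$ beat $p$, so $p$ and $q$ are both strictly inside $\sigma$, and the recursion that defines the slabs is unaffected outside $\sigma$. If $P$ has points on both sides of the pair then so does $\sigma$. The lower point of the pair is then strictly below $\U(\sigma)$, and this hull does not change. Otherwise the nearly vertical edge $pq$ appears on, or disappears from, the hulls of $\sigma$ and of all its ancestors alike, so it lies on the funnel of no ancestor.

A point separated from the pair by $i$ other points lies in $\sigma$ only if the best among these $i$ points and the pair belongs to the pair. This has probability $2/(i+2)$. Now sum over $i$, on both sides.
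\end{proof}

\noindent{\bf Changes at a collinearity.}
Let $u,v,w$, in left-to-right order, become collinear, and let $\sigma$ be the smallest slab containing them. Its apex is the best point strictly between $u$ and $w$.

\begin{lemma}\label{Lem:Events}
If this collinearity is an event then it is of one of the following kinds, and nothing changes in the funnels except as stated.
\begin{itemize}
\item \emph{A flip.} In the funnel of $\sigma$, one relation $z\prec v$ between the two chains, with $\{z,v^+\}=\{u,w\}$, becomes true or false. The block $S=S(z)$ is sorted anew, and only its triangles change.
\item \emph{A sink.} The point $v$ moves below $uw$, and all other points of $\sigma$ are below the line $uw$. The funnel of $\sigma$ gains the top triangle $uvw$, and $v$ is appended to its list $\Lambda$. Also, $v$ is deleted from between $u$ and $w$, either on the upper hull of $P$ or on a chain of one other funnel. In that funnel the block $S=S(v)$ loses $v$ and is sorted anew, $v^-$ lies in $S$ or just before it, and only the triangles of $S\cup\{v^-\}$ change.
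\item \emph{A rise.} This is a sink in reversed time.
\end{itemize}
In the funnel containing $S$, the vertex $y^*$ stays the same for every inner vertex $y\notin S$.
\end{lemma}

\begin{proof}
Only the orientation of $uvw$ changes. A relation $y\prec y'$ between different chains is decided by a triple with $y'$ in the middle and with the apex strictly between its extreme points. This triple can be $uvw$ only in the funnel of $\sigma$.

Thus, if no hull changes, the only change in $\prec$ is the one described for a flip. The relation $z\prec v$ is consulted only when $z$ is the pivot, so the recursion is unchanged outside the call $S(z)$. Since $y^*$ depends only on the set of vertices that follow $y$ in $\Lambda$, it is unchanged for $y\notin S$.

Suppose now that some hull changes. Reversing time if necessary, assume that $v$ moves below $uw$. The hull of a slab changes if and only if the slab contains $\sigma$ and all its points other than $u,v,w$ are below the line $uw$. The change replaces $uv$ and $vw$ by $uw$. These slabs form a path from $\sigma$ up to some slab $\sigma'$. The edges of a funnel are the symmetric difference of the hull of its slab and the hulls of the two children. So only two funnels change: that of $\sigma$, and that of the parent of $\sigma'$. If $\sigma'$ is the root, the upper hull of $P$ takes the place of the latter.

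In $\sigma$, the new bridge is $uw$. Either $v$ is the apex and the funnel is born as a triangle, or $v$ was an end of the old bridge and is now inner. In the second case the old funnel missed $u$ or $w$, so the old relations persist, and $v$ is a new maximum of $\prec$, because $vv^+$ is on the line of the bridge at the event. As a pivot, a maximum puts everything into $X_1$, and otherwise it goes into $X_2$. So it is just appended to $\Lambda$, and the old triangles remain.

In the parent of $\sigma'$, the inner vertex $v$ is deleted, and $\{v^-,v^+\}=\{u,w\}$. At the event the lines $v^-v$, $vv^+$ and $v^-v^+$ coincide. Hence the relations among the other vertices persist, and the recursion is unchanged outside the call $S(v)$, apart from the absence of $v$. For the same reason, just before the event,
$$y\prec v\quad\Longrightarrow\quad y\preceq v^-.$$
(If $v^-$ is the apex, the inner vertices of the other chain are above the line $v^-v$, so none of them is $\prec v$.) Apply this to the entry $g$ just before $S$. By (B2) we get $g\preceq v^-\prec v$, so $v^-\in S\cup\{g\}$. Finally, for $y\notin S$, the vertex $y^*$ can change only if $y^*=v$. But this would put $y$ between $v^-$ and $v$ in $\Lambda$, and hence in $S$. So the only triangle outside $S$ that changes is that of $v^-$, which gets a new neighbor.
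\end{proof}

\noindent{\bf The cost of a collinearity.}
Put $S=\emptyset$ when $v$ leaves or joins the upper hull of $P$. Every flip, sink or rise then changes $O(1+|S|)$ triangles.

\begin{proposition}\label{Prop:Block}
Fix a collinearity. Conditioned on its being an event, the expected size of $S$ is at most $1+5\ln n$.
\end{proposition}

\begin{proof}
Condition further on the slab $[a,c]$ and the apex $b$ of the funnel that contains $S$. These three determine the funnel, its order $\prec$, and the change that it undergoes, including the pivot $z$ of $S$. So the condition says only that $[a,c]$ is a slab with apex $b$. This is invariant under permuting the priorities of the inner vertices. Their relative order, which is all that matters for $\Lambda$, is therefore uniformly random, and we may again treat their priorities as independent and uniform.

Let $A$ be the list of inner vertices on the chain of $z$, and $B$ the list on the other chain. A \emph{run} is a longest sequence of consecutive vertices of $A$ or of $B$ that starts at a given place, proceeds in a given direction, and consists of vertices beaten by $z$. We cover $S\setminus\{z\}$ by five runs.

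Both $S\cap A$ and $S\cap B$ are intervals. The first, less $z$, is covered by the two runs that start next to $z$. For the second, let $g$ be the entry of $\Lambda$ just before $S$, and use (B2).
\begin{itemize}
\item If $g\notin A$, then every vertex of $B$ before $S$ in $\Lambda$ is $\preceq g\prec z$, and no vertex after $S$ is $\prec z$. So $S\cap B$ is covered by the two runs that start at the gap in $B$ separating the vertices $\prec z$ from the rest.
\item If $g\in A$, then by (B1) $g$ is the nearest vertex $h$ below $z$ in $A$ that beats $z$. The vertices of $S\cap B$ are $\succ h$, and those before $S$ are not. So $S\cap B$ is covered by the upward run that starts at the first vertex of $B$ that is $\succ h$. (This run is empty if $h$ or that vertex does not exist.)
\end{itemize}
The first four runs start at fixed places. The fifth lies in $B$, and its start depends only on the priorities in $A$. Hence, given that $z$ has priority $\rho$, each run has length at least $i$ with probability at most $(1-\rho)^i$. Its expected length is thus at most
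$$\sum_{i=1}^{n-1}\int_0^1(1-\rho)^i\,d\rho=\sum_{i=1}^{n-1}\frac1{i+1}\le\ln n.\qedhere$$
\end{proof}

\noindent{\bf The number of events.}
For $1\le k\le n$, the \emph{window} $W_k(u)$ consists of the $k$ points that follow $u$ in the current $x$-order, or of all the points that follow $u$ if there are fewer. A \emph{$k$-tie} is a collinearity of a point $u$ with two points of $W_k(u)$, on a line that has no point of $W_k(u)$ above it. The priorities play no role in this definition.

\begin{lemma}\label{Lem:Ties}
For every $k$, the number of $k$-ties is $O(n^2\beta_{s+2}(n))$.
\end{lemma}

\begin{proof}
A swap changes at most three windows of size $k$: those of the two swapping points, and the one whose $k$th point is the left point of the pair. At most one point enters each. So there are $O(n^2)$ entries into windows altogether. For each $u$, cut the time axis at every $n$th entry into $W_k(u)$. Over all $u$, this gives $O(n)$ periods.

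Fix $u$ and one of its periods. For each stay of a point $q$ in $W_k(u)$ during the period, consider the slope of $uq$ as a function of time. There are at most $2n$ such functions, and any two agree at most $s$ times. Each $k$-tie of $u$ in the period is a breakpoint of their upper envelope. By (DS) there are at most $\lambda_{s+2}(2n)=O(n\beta_{s+2}(n))$ of them.\footnote{\small To see that $\lambda_{s+2}(2n)=O(\lambda_{s+2}(n))$, split the symbols into five groups of size at most $n/2$. Any two consecutive entries of the sequence stay consecutive in its restriction to some two groups.}
\end{proof}

\begin{theorem}\label{Thm:Changes}
The expected number of events is $O(n^2\beta_{s+2}(n)\log n)$, and the expected number of discrete changes in $\T(P(t))$ is $O(n^2\beta_{s+2}(n)\log^2n)$.
\end{theorem}

\begin{proof}
There are $O(n^2)$ swaps. Consider any other event, with $u,v,w$ and $\sigma=[a,c]$ as in Lemma \ref{Lem:Events}. By left-right symmetry, it suffices to count sinks, rises, and flips with $z=u$. We claim that no point of $(u,c]$ is above the line $uvw$. For sinks and rises this is part of the lemma. In a flip, the line contains an edge of the hull of the right child $[b,c]$, and it ascends from $u$, whereas the hull of the left child descends from $u$ to $b$. This proves the claim.

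If $c=\infty$, the event is therefore an $n$-tie. Otherwise $c$ is the $k$th point after $u$, for some $k<n$, and the event is a $k$-tie at which the $k$th point of $W_k(u)$ is the best one. A given $k$-tie has this property with probability at most $1/k$. By Lemma \ref{Lem:Ties}, the expected number of events is
$$O(n^2\beta_{s+2}(n))\cdot\Big(1+\sum_{k<n}\frac1k\Big)=O(n^2\beta_{s+2}(n)\log n).$$
By Lemma \ref{Lem:Swap} and Proposition \ref{Prop:Block}, each swap or collinearity, conditioned on being an event, changes $O(\log n)$ triangles in expectation. Summing over the swaps and collinearities gives the second bound.
\end{proof}

\section{Maintaining $\T(P)$ Under Motion}\label{Sec:KDS}

\noindent{\bf What is stored.}
We keep the $x$-order, the tree of slabs, and the upper hull of $P$. For each nonempty funnel we keep its two chains in balanced search trees, the doubly linked list $\Lambda$, and the triangle of each entry of $\Lambda$. Every edge of $\C(P)$ and every bridge points to the faces above and below it. An inner vertex of a funnel is on the hull of no larger slab, so each point is inner in at most one funnel. The total size is therefore $O(n)$.

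A block of $m$ vertices can be sorted in $O(m\log m)$ time. Indeed, each call involves one interval from each chain, so its pivot is found by two range-minimum queries, and the split by one binary search. Consequently, everything inside a slab with $m$ points can be built in $O(m\log m)$ time. We form the descendant slabs by range-minimum queries. We find the bridges bottom-up by Graham's scan, starting from the apex; each step removes a vertex from the hull for good. Then we sort and clip each funnel.

\medskip
\noindent{\bf The certificates.}
In a funnel, record the relations between the chains in two tables, one for left $\prec$ right and one for right $\prec$ left. By Lemma \ref{Lem:Order}(i), their rows and columns are monotone. Call an entry \emph{critical} if reversing it alone preserves this monotonicity. Whether an entry is critical depends only on it and on the four adjacent entries. Each row or column has at most two critical entries, which can be found by binary search along a chain, so the tables need not be stored. We use the following $O(n)$ certificates.
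\begin{itemize}
\item[(1)] Points that are consecutive in the $x$-order keep their order.
\item[(2)] Each inner vertex of a funnel, and each vertex of the upper hull of $P$ other than its ends, stays above the segment joining its two neighbors.
\item[(3)] On each chain of a funnel, the last vertex before the bridge stays below the bridge.
\item[(4)] Each critical entry keeps its value.
\end{itemize}
A swap violates (1). By Lemma \ref{Lem:Events}, a sink violates (2) and a rise violates (3). A flip reverses a single entry of a table that is monotone both before and after, so it violates (4). Conversely, a certificate can fail only if the $x$-order, a hull, or an order $\prec$ changes. Thus certificates fail exactly at the events.

\medskip
\noindent{\bf Repairing the structure.}
At a swap we rebuild the inside of the slab $\sigma$ of Lemma \ref{Lem:Swap}, with its certificates. We also update the certificates (1) next to the pair and, if necessary, the extreme edge of the upper hull of $P$. If $\sigma$ has $m$ points this takes $O(m\log n)$ time, which is $O(\log^2n)$ in expectation.

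At any other event, the failed certificate gives $u,v,w$ and one affected face. In a rise, the other face is the one above $uw$. In a sink, it is the funnel of $\sigma$, whose apex is the best among $v$ and the apices of the funnels, if any, whose bridges are $uv$ and $vw$. We make the $O(1)$ changes to the chains, the bridge and the top triangle that Lemma \ref{Lem:Events} prescribes.

Next we find $S$ by scanning $\Lambda$ in both directions from its pivot, using (B1). In a rise, $v$ is not yet in this list, and we first insert it right after $v^-$. This puts it in the correct stretch, because $v^-$ lies in the new block or just before it. We sort $S$ (without $v$, in a sink), and recompute the triangles by resuming the clipping at the entry $g$ just before $S$. This is possible because either $g$ is the apex or $g^*$ has not changed.

Finally, in the at most two affected faces, we regenerate the certificates that involve $v$ or a neighbor of $v$ on its chain or hull. There are $O(1)$ of them, and no others change. The whole repair takes $O((1+|S|)\log n)$ time, which is $O(\log^2n)$ in expectation by Proposition \ref{Prop:Block}.

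\medskip
\noindent{\bf Locality.}
A point $p$ appears in $O(1)$ certificates for the $x$-order and the upper hull, and in $O(1)$ for each funnel of which it is a vertex. The slab of such a funnel contains $p$, so its apex beats all the points strictly between itself and $p$. A point at distance $i$ from $p$ in the $x$-order does so with probability $1/i$. Hence the expected number of these funnels is $O(\log n)$.

Together with Theorem \ref{Thm:Changes}, this proves the theorem of Kaplan, Rubin and Sharir.

\begin{theorem}\label{Thm:Main}
Suppose that $n$ points move as described in the introduction, with at most $s$ collinearities per triple. There is a kinetic data structure of size $O(n)$ that maintains $\T(P(t))$. The expected number of events is $O(n^2\beta_{s+2}(n)\log n)$, and each is handled in $O(\log^2n)$ expected time. At any given time, each point is involved in $O(\log n)$ certificates in expectation.
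\end{theorem}

\noindent{\bf Remark:}
A block can even be sorted in linear time. Use range-minimum queries with constant query time and linear preprocessing \cite{BF}, and replace each binary search by exponential searches from both ends. A call then costs $O(\log(2+\min\{|X_1|,|X_2|\}))$, and these costs add up to $O(|S|)$. So flips, sinks and rises take $O(\log n)$ expected time, and the total expected running time is $O(n^2\beta_{s+2}(n)\log^2n)$, as stated in the introduction of \cite{KRS}.

\begin{thebibliography}{99}

\bibitem{ABGHZ}
P.~K. Agarwal, J. Basch, L.~J. Guibas, J. Hershberger and L. Zhang,
Deformable free-space tilings for kinetic collision detection,
{\it Internat. J. Robotics Research} 21 (2002), 179--197.

\bibitem{AWY}
P.~K. Agarwal, Y. Wang and H. Yu,
A two-dimensional kinetic triangulation with near-quadratic topological changes,
{\it Discrete Comput. Geom.} 36 (2006), 573--592.

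\bibitem{AKS}
G. Alexandron, H. Kaplan and M. Sharir,
Kinetic and dynamic data structures for convex hulls and upper envelopes,
{\it Comput. Geom.} 36 (2007), 144--158.

\bibitem{BGH}
J. Basch, L.~J. Guibas and J. Hershberger,
Data structures for mobile data,
{\it J. Algorithms} 31 (1999), 1--28.

\bibitem{BF}
M.~A. Bender and M. Farach-Colton,
The LCA problem revisited,
{\it Proc. LATIN 2000}, 88--94.

\bibitem{DKMRV}
C. Daskalakis, R.~M. Karp, E. Mossel, S. Riesenfeld and E. Verbin,
Sorting and selection in posets,
{\it SIAM J. Comput.} 40 (2011), 597--622.

\bibitem{Graham}
R.~L. Graham,
An efficient algorithm for determining the convex hull of a finite planar set,
{\it Inform. Process. Lett.} 1 (1972), 132--133.

\bibitem{KRS}
H. Kaplan, N. Rubin and M. Sharir,
A kinetic triangulation scheme for moving points in the plane,
{\it Comput. Geom.} 44 (2011), 191--205. Also arXiv:1005.0912.

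\bibitem{OvL}
M.~H. Overmars and J. van Leeuwen,
Maintenance of configurations in the plane,
{\it J. Comput. System Sci.} 23 (1981), 166--204.

\bibitem{Rubin}
N. Rubin,
On kinetic Delaunay triangulations: A near-quadratic bound for unit speed motions,
{\it J. ACM} 62(3) (2015). Also arXiv:1312.2194.

\bibitem{SeA}
R. Seidel and C.~R. Aragon,
Randomized search trees,
{\it Algorithmica} 16 (1996), 464--497.

\bibitem{SA}
M. Sharir and P.~K. Agarwal,
{\it Davenport--Schinzel Sequences and Their Geometric Applications},
Cambridge University Press, 1995.

\end{thebibliography}

\end{document}
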